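\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\td}{\tilde d}
\newcommand{\tu}{\tilde u}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}

\title{Linear growth of entropy in the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb, Leininger and Margalit proved that the least entropy $L(\N_k(S_g))$ of a
pseudo-Anosov element in the $k$th term of the Johnson filtration tends to
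infinity with $k$, uniformly in the genus $g$, and asked for its rate of growth.
The known lower bound is logarithmic in $k$ and the known upper bound is
superlinear. We prove that $L(\N_k(S_g))\geq\epsilon k$ for all $g\geq2$, where
$\epsilon>0$ is universal, and that $L(\N_k(S_g))<12k$ for $g\geq 2k$. The lower
bound comes from a statement about curves: two intersecting simple closed curves
that are conjugate in the $k$-step nilpotent quotient of $\pi_1(S_g)$ intersect
exponentially many times.
\end{abstract}

\section{Introduction}

Let $S=S_g$ be a closed oriented surface of genus $g\geq2$, with fundamental
group $\Gamma$ and mapping class group $\Mod(S)$. A pseudo-Anosov $f\in\Mod(S)$
has a dilatation $\lambda(f)>1$, whose logarithm is the entropy of $f$. For a
subgroup $H<\Mod(S)$ we write $L(H)$ for the least entropy of a pseudo-Anosov
element of $H$.

\paragraph{The Johnson filtration.}
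Put $\Gamma_0=\Gamma$ and $\Gamma_{k+1}=[\Gamma_k,\Gamma]$, and let
\[ \N_k(S)=\ker\bigl(\Mod(S)\to\Out(\Gamma/\Gamma_k)\bigr). \]
Thus $\N_1(S)$ is the Torelli group. Farb--Leininger--Margalit
\cite[Theorem 1.2]{FLM} proved that $m(k)<L(\N_k(S_g))<M(k)$, where $m(k)$ and
$M(k)$ do not depend on $g$ and $m(k)\to\infty$. They asked for the asymptotics
in $k$, and for the behavior of $L(\N_k(S_g))$ as $g\to\infty$. Our main result
gives a linear lower bound in every genus and shows that this order of growth is
optimal.

\begin{theorem}\label{theorem:main}
There is a constant $\epsilon>0$ such that
\[ L(\N_k(S_g))\geq \epsilon k \]
for all $k\geq1$ and $g\geq2$. If $g\geq2k$, then also $L(\N_k(S_g))<12k$.
\end{theorem}

In particular the infimum of $L(\N_k(S_g))$ over $g$, and its lower and upper
limits as $g\to\infty$, are all comparable to $k$. The constant $\epsilon$ comes
from a finiteness argument, and we do not compute it.

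\paragraph{Intersection numbers.}
As in \cite{FLM}, the lower bound is deduced from an estimate for the geometric
intersection number $i(c,f(c))$.

\begin{theorem}\label{theorem:intersections}
There is a constant $C$, independent of $S$, with the following property. If $c$
and $d$ are oriented simple closed curves with $i(c,d)=n\geq1$ that are conjugate
in $\Gamma/\Gamma_k$, then $k\leq C\log(2n)$.
\end{theorem}

The idea is to build a representation of $\Gamma$ that separates $c$ from $d$,
one scale at a time. We start at a single crossing of $c$ with $d$ and enclose it
in longer and longer arcs of $c$. Each arc is cut off by a pair of closed curves
assembled from $c$ and $d$. The picture formed by two consecutive pairs has
bounded complexity, so passing from one pair to the next costs only one extension
by a permutation module of bounded rank. After $\log_2n$ steps we have covered
all of $c$.

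The exception occurs where $d$ spirals many times in an annulus crossed by $c$.
We pass through such an annulus in one step, and the number of turns becomes an
integer coefficient. This is where integrality is needed. Indeed, if $i(a,c)=1$,
then $c$ and its image under the Dehn twist $T_a^{2^j}$ meet only $2^j$ times,
yet they agree in every quotient of $\Gamma$ of exponent $2^j$.

\paragraph{Related results in the literature.}
The best previous lower bound that we know is due to Malestein--Putman
\cite{MP1}. They proved
\[ L(\N_k(S_g))>\kappa\log\frac{k+3}{2}-\log2,\qquad
   \kappa=\frac{\log(28/25)}{\log4}\approx .082, \]
by showing that $n\geq((k+3)/2)^\kappa$ in the setting of
Theorem~\ref{theorem:intersections}, for $k\geq2$. They also observed that short
words in the lower central series of a free group, inserted in the construction
of \cite{FLM}, give the upper bound $O(k^2)$. The words of Elkasapy \cite{El},
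which refine those of Elkasapy--Thom \cite{ET}, give $O(k^{1.441})$ in the same
way, in every genus.

Several of our tools are borrowed. Removing intersections in finite covers goes
back to Hempel \cite{He} and is the method of \cite{MP1}; we use it only for
pictures of bounded size. Uniformity in the genus comes from the crushing maps of
\cite{FLM}. Our iterated extensions are modeled on the Magnus expansion for
right-angled Artin groups, which Malestein--Putman \cite{MP2} used to compare
word length with depth in surface groups. The closed curves assembled from $c$
and $d$ are versions of the bicorn curves of Przytycki--Sisto \cite{PS}. The
upper bound uses Thurston's construction \cite{Th} and a chain of curves like the
one in \cite{FLM}. Iterated commutators of twists along a chain also appear in
work of Church--Putman \cite{CP}.

\section{Representations and finite covers}\label{section:algebra}

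Give $S$ a hyperbolic metric, so that $\Gamma$ acts on $\HH$. An \emph{axis} is a
lift $\ta$ of a closed geodesic, and $a$ then denotes a generator of its
stabilizer. Distinct axes have no common endpoint at infinity. Two axes
\emph{cross} if they meet and are distinct. When each of two axes has a chosen
\emph{right side}, we write $\ta\leq\tb$ if the right side of $\ta$ contains that
of $\tb$. A subgroup of $\Gamma$ is \emph{open} if it contains a normal subgroup
whose index is a power of $2$.

\subsection{Certificates}

Fix a simple closed geodesic $d$ with a lift $\td$, a power $Q$ of $2$, and a
positive integer $D$. A \emph{certificate} of length $r$ and weight $M\geq1$ for
a pair of axes $(\ta^-,\ta^+)$ consists of a $\Z\Gamma$-module $V$, vectors
$\sigma^\pm\in V$, and a homomorphism $\xi:V\to\Z$, subject to three conditions.
\begin{enumerate}
\item[(C1)] There is a filtration $0=V_0\subset\dots\subset V_r=V$ by submodules,
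each quotient being of the form $\Z[\Gamma/H]$ with $H$ open of index at most
$D$.
\item[(C2)] The element $(a^\pm)^Q$ fixes $\sigma^\pm$. The vector
$\delta=\sigma^+-\sigma^-$ is fixed by $\Gamma$, and $\xi(\delta)=M$.
\item[(C3)] The map $\xi$ is invariant under $d$, and $\xi(\gamma\sigma^\pm)=0$
for every $\gamma\in\Gamma$ such that $\gamma\ta^\pm$ crosses $\td$.
\end{enumerate}
Applying an element of $\Gamma$ to $\sigma^\pm$ gives a certificate for the
translated pair. If $\ta^-=\ta^+$ is a lift of $d$, then $V=\Z$, $\sigma^-=0$,
$\sigma^+=1$, $\xi=\mathrm{id}$ is a certificate of length and weight $1$,
because $d$ is simple.

Suppose that $\ta^\pm$ have right sides, and let $H$ be an open subgroup with
\begin{equation}\label{eq:stabilizer}
H\cap\cyc{a^\pm}=\cyc{(a^\pm)^Q}.
\end{equation}
The $H$-translates of $\ta^-$ and of $\ta^+$ form two families of \emph{walls},
each wall having a right side. We count the families separately even when
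$\ta^-=\ta^+$. The components of the complement of the walls are \emph{chambers}.

We say that $H$ \emph{carries} $(\ta^-,\ta^+)$ to $(\tb^-,\tb^+)$ with
multiplicity $\mu\geq1$ if $(b^\pm)^Q\in H$ and there are chambers $P^\pm$ and
elements $h_1,\dots,h_\mu\in H$ such that
\begin{itemize}
\item $\tb^\pm$ lies in the closure of $P^\pm$, and
\item in each family, the walls separating $P^-$ from $P^+$ are exactly the $\mu$
distinct lines $h_j\ta^\pm$, and $P^+$ is on their right.
\end{itemize}
We say that $H$ \emph{closes up} $(\ta^-,\ta^+)$ along an axis $\tc$ if, for some
$c^q\in H$, the walls crossing $\tc$ are
\[ \cdots\leq\ta^-\leq\ta^+\leq c^q\ta^-\leq c^q\ta^+\leq\cdots, \]
with $\ta^+\neq c^q\ta^-$. Both notions include \eqref{eq:stabilizer}. They can
be read off from the cyclic order of endpoints at infinity, so they do not depend
on the metric.

\begin{lemma}\label{lemma:extension}
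Suppose that $(\ta^-,\ta^+)$ has a certificate of length $r$ and weight $M$, and
that $H$ has index at most $D$.
\begin{enumerate}
\item[(a)] If $H$ carries $(\ta^-,\ta^+)$ to $(\tb^-,\tb^+)$ with multiplicity
$\mu$, then $(\tb^-,\tb^+)$ has a certificate of length $r+1$ and weight $\mu M$.
\item[(b)] If $H$ closes up $(\ta^-,\ta^+)$ along $\tc$, and $c$ is conjugate to
$d^{\pm1}$ in $\Gamma/\Gamma_k$, then $k<D(r+1+s)$ whenever $2^s>M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the wall $h\ta^+$ by $h\sigma^+$ and the wall $h\ta^-$ by $-h\sigma^-$.
The labels are well defined by \eqref{eq:stabilizer} and (C2). For chambers $P$
and $P'$, let $\Omega(P,P')\in V$ be the sum of the labels of the walls
separating them, each with a plus sign if $P'$ is on its right and a minus sign
otherwise. Then $\Omega$ is $H$-equivariant, and
$\Omega(P,P')+\Omega(P',P'')=\Omega(P,P'')$.

Fix a chamber $P_0$ and make $U=V\oplus\Z$ an $H$-module by
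\[ h(v,m)=(hv+m\,\Omega(P_0,hP_0),\,m). \]
The vectors $[P]=(\Omega(P_0,P),1)$ satisfy
\[ h[P]=[hP],\qquad [P']-[P]=\Omega(P,P'). \]
Let $V'$ be the pushout of the $\Z\Gamma$-modules
\[ V\longleftarrow\Z\Gamma\otimes_{\Z H}V\longrightarrow\Z\Gamma\otimes_{\Z H}U. \]
It contains $U$, and $V'/V=\Z[\Gamma/H]$. Choosing one vector $\gamma[P]$ for
each coset $\gamma H$ gives a basis for a complement of $V$ as an abelian group.

Let $\td'$ be a curve equidistant from $\td$, so close that a $\Gamma$-translate
of $\ta^\pm$ meets $\td'$ only if it crosses $\td$. Extend $\xi$ to $V'$ by
requiring
\begin{equation}\label{eq:xi}
\xi(\gamma[P])=0\quad\text{whenever $\gamma P$ meets $\td'$.}
\end{equation}
Every coset has such a vector. Two such vectors for the same coset differ by a
sum of terms $\pm\gamma h\sigma^\pm$ for which $\gamma h\ta^\pm$ crosses $\td$,
and $\xi$ kills these by (C3). So the extension exists and is unique. Uniqueness
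implies that it is invariant under $d$.

For (a), take $[P^\pm]$ as the new vectors. The element $(b^\pm)^Q\in H$
preserves $\tb^\pm$ and each of its sides, so it preserves $P^\pm$ and fixes
$[P^\pm]$. Also
\[ [P^+]-[P^-]=\sum_jh_j\delta=\mu\delta. \]
If $\gamma\tb^\pm$ crosses $\td$, then $\gamma P^\pm$ meets $\td'$, so (C3)
follows from \eqref{eq:xi}.

For (b), let $P$ be the chamber through which $\tc$ passes just to the left of
$\ta^-$. Then $c^q[P]-[P]=\delta$. Let $\Delta\subset\Z\Gamma$ be the
augmentation ideal, and put $V_{r+1}=V'$. A $2$-group acts unipotently on an
$\mathbb F_2$-vector space, so $\Delta^DV_j\subset2V_j+V_{j-1}$ for each $j$.
Iterating gives
\[ \Delta^{D(r+1+s)}V'\subset2^sV'. \]
Suppose that $k\geq D(r+1+s)$. Since $\Gamma_k\subset1+\Delta^{k+1}$, the group
$\Gamma_k$ acts trivially on $V'/2^sV'$. Choose $\gamma$ with
$\gamma c\gamma^{-1}\equiv d^{\pm1}$ modulo $\Gamma_k$. Then
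\[ M=\xi(\gamma\delta)\equiv\xi\bigl(d^{\pm q}\gamma[P]-\gamma[P]\bigr)=0
   \pmod{2^s}, \]
contrary to $0<M<2^s$.
\end{proof}

\subsection{Separating axes in covers}

We use two published results. Paris \cite{Pa} proved that two elements of
$\Gamma$ are conjugate if they are conjugate in every finite $2$-group quotient.
Bogopolski--Ventura \cite{BV} proved that two tuples in a torsion-free hyperbolic
group are simultaneously conjugate if every word takes conjugate values on them.

\begin{lemma}\label{lemma:separation}
Let each of $X$ and $Y$ be an axis or a compact subset of $\HH$. Let $G_X$ be the
stabilizer of $X$ in the first case and the trivial group in the second, and
define $G_Y$ likewise. There is an open normal subgroup $N$ such that, for
$\gamma\in N$, the set $\gamma X$ meets $Y$ only if $\gamma\in G_YG_X$.
\end{lemma}

\begin{proof}
We first show that, for axes $\ta$ and $\tb$, the set $\cyc a\cyc b$ is closed in
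the pro-$2$ topology. If $\gamma$ is in its closure, then the pairs $(a,b)$ and
$(a,\gamma b\gamma^{-1})$ are simultaneously conjugate in every finite $2$-group
quotient. By the two results above, some $\gamma'\in\Gamma$ conjugates the first
pair to the second. The centralizers of $a$ and $b$ are $\cyc a$ and $\cyc b$, so
$\gamma'\in\cyc a$ and $\gamma\in\gamma'\cyc b$.

Taking $a=b$ shows that $\cyc a$ is closed, and $\{1\}$ is closed by Paris's
theorem. Hence each double coset $G_Y\gamma G_X$ is closed. The set of $\gamma$
for which $\gamma X$ meets $Y$ is a finite union of these double cosets. Choose
$N$ to miss those that do not contain $1$.
\end{proof}

In particular, if two finite unions $X,Y$ of axes and compact sets are disjoint,
then $NX\cap Y=\emptyset$ for some open normal $N$.

Given distinct axes $\ta_1,\dots,\ta_r$, a \emph{marker} for $\ta_i$ is an axis
that crosses $\ta_i$ and misses the others. Endpoint pairs of axes are dense, so
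there are markers arbitrarily close to an endpoint of $\ta_i$.

\begin{lemma}\label{lemma:cover}
Fix distinct axes $\ta_1,\dots,\ta_r$, a marker for each, and an open normal
subgroup $N$. There is a power $q_0$ of $2$ such that, for any powers
$q_1,\dots,q_r\geq q_0$ of $2$, some open subgroup $H<N$ has these properties.
\begin{enumerate}
\item[(i)] $H\cap\cyc{a_i}=\cyc{a_i^{q_i}}$.
\item[(ii)] If $h\in H$ and $h\ta_i$ meets $\ta_j$, then
$h\in\cyc{a_j^{q_j}}\cyc{a_i^{q_i}}$.
\item[(iii)] If an axis $\tb$ misses all $N$-translates of the markers, then
$b^{q_0}\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N_1<N$ satisfying Lemma~\ref{lemma:separation} for all pairs among the
$\ta_i$ and the markers, and let $q$ be its index in $\Gamma$. Algebraic
intersection with the image of the $i$th marker in $\HH/N_1$ defines a
homomorphism $\omega_i:N_1\to\Z$. It vanishes on $a_j^q$ for $j\neq i$, and on
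$b^q$ for $\tb$ as in (iii). The $N_1$-translates of the $i$th marker that cross
$\ta_i$ differ by powers of $a_i$. They therefore cross with the same sign, and
$\omega_i(a_i^q)\neq0$.

For a power $q'\geq q$ of $2$, let $K_i(q')$ be the kernel of $\omega_i$ modulo
the largest power of $2$ dividing $\omega_i(a_i^{q'})$. An element $a_i^m\in N_1$
lies in $K_i(q')$ exactly when $q'$ divides $m$. Let $N_2$ be the normal core of
$\bigcap_iK_i(q^2)$ in $\Gamma$. It is open; let $q_0$ be its index and put
\[ H=N_2\cap\bigcap_iK_i(q_i). \]
Properties (i) and (iii) follow, as does (ii) for $i=j$. For $i\neq j$, the
choice of $N_1$ gives $h=a_j^ma_i^{m'}$. Since $a_j^m\equiv a_i^{-m'}$ modulo
$N_2$, we have $a_j^{qm}a_i^{qm'}\in N_2$, and so $q$ divides $m$ and $m'$. Thus
both factors of $h$ lie in $N_1$. Evaluating $\omega_j$ and $\omega_i$ on $h$ now
shows that $q_j$ divides $m$ and $q_i$ divides $m'$.
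\end{proof}

\subsection{Configurations of bounded complexity}

A list of axes has \emph{complexity at most $K$} if there are a connected graph
$G\subset S$ with at most $K$ edges and a base point in $\HH$ over a vertex of
$G$, such that each member of the list is the axis of an element of $\Gamma$
represented by a based loop of at most $K$ edges.

\begin{proposition}\label{proposition:bounded}
For every $K$ there are $Q$ and $D$, independent of $S$, such that in each of the
following situations the subgroup $H$ exists and has index at most $D$.
Throughout, $\ta^-\leq\ta^+$.
\begin{enumerate}
\item[(1)] Suppose that $\tb^-\leq\ta^-\leq\ta^+\leq\tb^+$, that
$\tb^-\neq\tb^+$, and that these four axes have complexity at most $K$. Then some
$H$ carries $(\ta^-,\ta^+)$ to $(\tb^-,\tb^+)$ with multiplicity $1$.
\item[(2)] Suppose that $\tb^-\leq\ta^-\leq\ta^+\leq\tb^+$ and that
$\tu\neq\tb^\pm$ crosses both $\ta^\pm$ from left to right. Suppose also that
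$e_-<0<e_+$ and that $\tu$, $\ta^\pm$, $u^{-e_\pm}\tb^\pm$ have complexity at most
$K$. Then some $H$ carries $(\ta^-,\ta^+)$ to a translate of $(\tb^-,\tb^+)$ with
multiplicity at most $t=e_+-e_-$.
\item[(3)] Suppose that $\tc$ crosses both $\ta^\pm$ from left to right and that
these three axes have complexity at most $K$. Then some $H$ closes up
$(\ta^-,\ta^+)$ along $\tc$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first fix $S$ and the list of bounded complexity. We show that, for each
sufficiently large $Q$, finitely many subgroups suffice.

\medskip\noindent{\bf Case 1.}
Choose markers for $\ta^\pm$ that miss those $\tb^\pm$ not among the $\ta^\pm$.
Choose a geodesic segment from just left of $\tb^-$ to just right of $\tb^+$. By
Lemma~\ref{lemma:separation}, there is an $N$ such that the $N$-translates of
$\ta^\pm$ and of the markers still miss those $\tb^\pm$, and the only
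$N$-translate of $\ta^\pm$ meeting the segment is $\ta^\pm$ itself. Apply
Lemma~\ref{lemma:cover} with all $q_i=Q$. No wall crosses $\tb^\pm$; when this
axis is one of the $\ta^\pm$, use (ii). Also $(b^\pm)^Q\in H$, by (i) or (iii).
The chambers containing the ends of the segment are as required.

\medskip\noindent{\bf Case 2.}
Choose markers for $\ta^\pm$ and $\tu$. Let $\nu$ be the closed segment of $\tu$
from $\ta^-$ to $\ta^+$, and let $X$ be the union of $\ta^\pm$, the markers, and
$\nu$. Fix $o\in\tu$, and let $Y^\pm$ be the union of $u^{-e_\pm}\tb^\pm$ with a
geodesic segment joining it to $o$. As $e\to\infty$, the sets $u^eY^\pm$ converge
to an endpoint of $\tu$, so they eventually miss $X$.

Choose $e_1$ and an open normal subgroup $N'$ with
$u^{e_1}Y^-\cap N'X=\emptyset$, and let $q'$ be the index of $N'$. Then
$u^eY^-$ misses $N'X$ for all $e\equiv e_1$ modulo $q'$. Next choose $N<N'$ so
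that $u^eY^+$ misses $NX$ for $q'$ consecutive values of $e$. It follows that for
\emph{every} $t$ there is an $e$ such that
\[ (u^eY^-\cup u^{e+t}Y^+)\cap NX=\emptyset. \]
The two axes in this union form a translate of $(\tb^-,\tb^+)$.

Apply Lemma~\ref{lemma:cover} with exponent $Q$ for $\ta^\pm$ and exponent $q_0$
for $\tu$. The sets $u^eY^-$ and $u^{e+t}Y^+$ lie in chambers $P^-$ and $P^+$,
and (iii) applies to their axes. By (ii), the walls meeting $\tu$ are the lines
$u^{jq_0}\ta^\pm$. Neither $u^eo$ nor $u^{e+t}o$ lies in a segment $u^{jq_0}\nu$.
So these two points are separated by $u^{jq_0}\ta^-$ exactly when they are
separated by $u^{jq_0}\ta^+$. If $t\geq q_0$, the number of such $j$ is between
$1$ and $t$, and we are done. The number $q_0$ does not depend on $Q$, and the
finitely many pairs $(e_-,e_+)$ with $t<q_0$ are covered by Case 1.

\medskip\noindent{\bf Case 3.}
Apply Lemma~\ref{lemma:cover} with exponent $Q$ for $\ta^\pm$ and a large
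exponent for $\tc$, and use (ii).

\medskip
It remains to remove the dependence on $S$. Here we follow the crushing argument
of \cite[\S4.1]{FLM}. Let $F$ be a regular neighborhood of $G$, together with
those complementary components that are disks or annuli. The axes are not all
equal, so $F$ is an incompressible subsurface of negative Euler characteristic.
Collapse handles in the complement of $F$ until each complementary component of
positive genus has genus one. This gives a surface $\hat S\supset F$ and a
surjection $\Gamma\to\pi_1(\hat S)$ that is the identity on $\pi_1(F)$. For fixed
$K$, there are finitely many homeomorphism types of $\hat S$ together with $G$
and the loops. So one $Q$, and then one $D$, works for all of them.

Given the subgroup $\hat H$ for $\hat S$, let $H$ be its preimage in $\Gamma$. It
is open, has the same index, and has the same intersection with $\pi_1(F)$.
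Choose metrics on $S$ and $\hat S$ that agree near $F$ and make $\partial F$
geodesic. All axes in the statement lie in one convex lift $\tilde F$. The
conclusions involve only their stabilizers and the walls meeting a small
neighborhood of $\tilde F$. Those walls are translates of $\ta^\pm$ by elements
of $\pi_1(F)$. Hence the conclusions pass from $\hat H$ to $H$.
\end{proof}

\section{Geometric intersection numbers}\label{section:curves}

Let $c$ and $d$ be oriented simple closed geodesics with $i(c,d)=n\geq1$, and fix
a lift $\tc$. The lifts of $d$ crossing $\tc$ form a sequence $\td_i$, $i\in\Z$.
We write $x_i$ both for the point $\tc\cap\td_i$ and for its image in $S$. The
right side of an axis crossing $\tc$ is the side containing the forward end of
$\tc$. Our goal is to get from a lift of $d$ to $\tc$ in at most $\log_2n$ steps
of the kinds in Proposition~\ref{proposition:bounded}.

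\subsection{Gates}

The lifts of $d$ crossing an axis $\ta$, if there are any, form a sequence that
$a$ shifts by some number $|a|$ of places. We call $|a|$ the \emph{period}; for
example $|c|=n$. The lifts of $d$ crossing two given axes are consecutive in both
sequences. In particular
\[ I(a)=\{i:\td_i\text{ crosses }\ta\} \]
is an interval of integers. The next lemma is a version of the Fine--Wilf
principle for periodic words.

\begin{lemma}\label{lemma:overlap}
At most $|a|+|b|+1$ lifts of $d$ cross each of two distinct axes $\ta$ and $\tb$.
\end{lemma}

\begin{proof}
Otherwise, choose $a$ and $b$ to shift the common lifts in the same direction.
Then $ab$ and $ba$ agree on the first two common lifts. Only the identity
preserves two distinct lifts of $d$, so $ab=ba$ and $\ta=\tb$.
\end{proof}

A \emph{gate} is an axis $\ta\neq\tc$ such that $I(a)$ has more than $|a|$
elements. We choose $a$ so that $a\td_i=\td_{i+|a|}$ whenever $i$ and $i+|a|$ lie
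in $I(a)$. The disjoint lines $\tc$ and $a\tc$ then cross $\td_{i+|a|}$ in the
same direction. Hence $a$ maps one side of $\tc$ properly into itself, and $\ta$
crosses $\tc$. If $i<\min I(a)$ then $\td_i\leq\ta$, and if $i>\max I(a)$ then
$\ta\leq\td_i$.

Gates are produced as follows. A \emph{window} is an interval $W$ of integers
with $3\leq\#W\leq n$. The points $x_w$, $w\in W$, cut $d$ into half-open
\emph{return arcs}, one beginning at each $x_w$. Among $x_w$ and the next two of
these points along $d$, two have the same sign of intersection. Call them $x_i$
and $x_j$, with $i<j$, choosing the first two points when possible. The
\emph{return loop} of $w$ follows $c$ from $x_i$ to $x_j$ over the window, and
comes back along the one or two return arcs between them. The corresponding
element of $\Gamma$ takes the right side of $\td_i$ to that of $\td_j$, and does
not preserve $\tc$. Its axis is therefore a gate $\ta$, with
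\[ |a|<\#W,\qquad I(a)\cap W\neq\emptyset. \]

\subsection{Spirals}

Let $\tu$ be a gate of period $\rho$, and let $I^\circ(u)$ be $I(u)$ with $3\rho$
indices removed from each end. For $i\in I^\circ(u)$, let $\tilde\tau_i$ be the
segment of $\td_i$ from $\tc$ to $u^{-1}\tc$, including only its first endpoint.
Its image $\tau_i$ runs along $d$ from $x_i$ to $x_{i+\rho}$, and we call it a
\emph{turn}. The turn and the arc of $c$ over $[i,i+\rho]$ form a loop
representing $u$. Since $u\tc$ and $u^{-1}\tc$ lie on opposite sides of $\tc$,
the turns $\tau_{i-\rho}$ and $\tau_i$ leave $x_i$ in opposite directions.

\begin{lemma}\label{lemma:spiral}
Let $\tu$ be a gate of period $\rho$ and let $W$ be a window.
\begin{enumerate}
\item[(a)] The turns $\tau_i$ are embedded and pairwise disjoint.
\item[(b)] If $W\subset I^\circ(u)$, then the return loop of $w$ has axis $\tu$
for all but $2\rho$ values of $w$.
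\item[(c)] All but $14\rho$ return arcs of $W$ contain at most four of the points
$x_i$ with $i\in I(u)$.
\item[(d)] Two gates $\ta$ and $\tb$ do not cross if $I(a)$ and $I(b)$ both have
more than $14\max(|a|,|b|)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines $\tc$ and $u^{-1}\tc$ both cross $\td_j$ for
$\min I(u)\leq j\leq\max I(u)-\rho$. Together with the first and last of these
lifts they bound a quadrilateral. Distinct lifts of $c$ are disjoint. So a lift
of $c$ meeting some $\tilde\tau_i$ runs across the whole quadrilateral, meeting
these $\td_j$ consecutively.

(a) If two turns meet, or one is not embedded, this happens at a point of
$c\cap d$. So suppose that $\tilde\tau_i$ and $\gamma\tilde\tau_{i'}$ share a
point on a lift of $c$. The $2\rho+3$ lifts of $d$ centered at that point along
that lift cross both $\tu$ and $\gamma\tu$. By Lemma~\ref{lemma:overlap},
$\gamma$ is a power of $u$. The half-open strips between consecutive lines
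$u^j\tc$ are disjoint, so $\gamma=1$ and $i=i'$.

(b) If $w\pm\rho\in W$, then by (a) the return arc from $x_w$ traverses $\tau_w$
or $\tau_{w-\rho}$. The endpoints of a turn have the same sign.

(c) Discard the return arcs containing a point $x_i$ with $i$ among the first or
last $6\rho$ indices of $I(u)$. Discard also those starting at one of the first
or last $\rho$ indices of $W$. Suppose that a remaining arc starts at $x_w$ and
contains some $x_i$ with $i\in I(u)$, and take the first such point. Then $x_w$
lies in the closure of $\tau_j$, where $j=i$ or $j=i-\rho$. By the first
paragraph, one of $x_{w\pm\rho}$ lies in the closure of $\tau_{j+\rho}$ and the
other in that of $\tau_{j-\rho}$. Since $w\pm\rho\in W$, the return arc is
confined to these three turns. Now apply (a).

(d) Put $\rho'=\max(|a|,|b|)$. Each $i\in I^\circ(a)$ gives a loop representing
$a$, made of an arc of $c$ and a turn, and likewise for $b$. If two such loops
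meet, then the closed turn of one meets the $c$-arc of the other. A $c$-arc
contains at most $2\rho'$ points of $c\cap d$, so by (a) it meets at most
$4\rho'$ closed turns of the other gate. Both $I^\circ(a)$ and $I^\circ(b)$ have
more than $8\rho'$ elements. Hence some pair of loops is disjoint, and the axes
do not cross.
\end{proof}

\subsection{A short sequence of gates}

\begin{proposition}\label{proposition:chain}
There is a universal constant $K$ such that, for all $c$ and $d$ as above, there
is a sequence of pairs of axes with the following properties.
\begin{itemize}
\item The first pair is $(\td_i,\td_i)$ for some $i$.
\item Each pair is related to the next as in (1) or (2) of
Proposition~\ref{proposition:bounded}.
\item There are at most $\log_2n$ steps, and the product of the numbers $t$ over
the steps of type (2) is at most $n^2$.
\item The last pair satisfies the hypothesis of (3).
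\end{itemize}
\end{proposition}

\begin{proof}
All implied constants in this proof are universal.

\medskip\noindent{\bf Step 1. The spirals.}
Call a gate \emph{long} if $\#I(a)\geq10^4|a|$. Put $\tu_0=\tc$, and regard
$I(u_0)=\Z$ as having center $0$ and as being its own middle half. Suppose that
$\tu_{j-1}$ has been chosen, with period $\rho_{j-1}$. A gate $\ta$ is
\emph{subordinate} to $\tu_{j-1}$ if $|a|<\rho_{j-1}$ and $I(a)$ meets the middle
half of $I(u_{j-1})$. By Lemma~\ref{lemma:overlap}, $I(a)$ then has at most
$2\rho_{j-1}$ elements and lies far from the ends of $I(u_{j-1})$.

If there is a long subordinate gate, let $\tu_j$ be one with the largest period
$\rho_j$. Then $\rho_j\leq\rho_{j-1}/5000$. After translating by a power of
$u_{j-1}$, we may assume that $I(u_j)$ lies within $3\rho_{j-1}$ of the center of
$I(u_{j-1})$. The process ends at some $\tu_p$. Let $i$ be the center of
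$I(u_p)$, rounded to an integer, and put $I(u_{p+1})=\{i\}$ and $\rho_{p+1}=1$ by
convention. The sequence starts with $(\td_i,\td_i)$ and continues in stages
$j=p+1,p,\dots,1$.

\medskip\noindent{\bf Step 2. The windows.}
At stage $j$, write $\rho=\rho_j$ and $n_l=100\cdot2^{l-1}\rho$ for
$1\leq l\leq m$, where $m$ is the number of $l\geq1$ with
$n_l\leq\rho_{j-1}/50$. We have $m\geq1$ and $\rho_{j-1}<100n_m$, except when
$j=p+1$ and $\rho_p<5000$. In that case $m=0$ and the stage is empty.

Immediately to the right of $I(u_j)$, lay out consecutive intervals
$R_1^+,\dots,R_m^+$, where $R_l^+$ has $3\cdot10^4n_l$ elements. Lay out
$R_1^-,\dots,R_m^-$ symmetrically to the left. All of them lie within
$1300\rho_{j-1}$ of the center of $I(u_{j-1})$, hence in its middle half. In each
$R=R_l^\pm$ choose a window $W$ of size $n_l$ as follows.
\begin{itemize}
\item \emph{Type I.} Suppose that $j\leq p$ and that some gate $\ta$ has
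$|a|\leq\rho$ and $\#(I(a)\cap R)\geq2n_l$. Take $W\subset I^\circ(a)\cap R$.
\item \emph{Type II.} Otherwise take $W$ in the middle of $R$.
\end{itemize}
The axis $\ta$ of any return loop of $W$ is subordinate to $\tu_{j-1}$. In type
II we claim that $I(a)$ lies in $R$, more than $1000n_l$ from its ends. If $\ta$
is not long, this follows from $|a|<n_l$. If it is long, then $j\leq p$ and
$|a|\leq\rho$ by Step 1. So $\#(I(a)\cap R)<2n_l$, and the claim follows again.

For $1\leq j\leq p$, let $Z_j$ be the union of three intervals. One consists of
the indices within $1300\rho_j$ of the center of $I(u_j)$. The other two are the
intervals $R_1^\pm$ of stage $j$, each enlarged by the adjacent $4\rho_j$ indices
of $I(u_j)$. Let $Z_0=[-1300n,1300n]$. In all cases $\#Z_j=O(\rho_j)$.

\medskip\noindent{\bf Step 3. The gates.}
At stage $j$, let $E_l$ be the union of the $R_{l'}^\pm$ with
$l'\leq\min(l+1,m)$. Add $Z_j$ to it if $l=1$ and $j\leq p$, and add $Z_{j-1}$ if
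$l=m$. Then $\#E_l=O(n_l)$.

The $n_l$ return arcs of the window in $R_l^\pm$ partition $d$. So, for at least
half of the indices $w$ in the window, the two return arcs following $x_w$
contain $O(1)$ points indexed by $E_l$. By Lemma~\ref{lemma:spiral}(c), for all
but $28\rho$ values of $w$ they contain at most eight points indexed by $I(u_j)$;
this is trivial for $j=p+1$. In type I, Lemma~\ref{lemma:spiral}(b) shows that
for all but $2\rho$ values of $w$ the axis of the return loop is the gate used to
choose $W$. Since $30\rho<n_l/2$, some $w$ has all of these properties. Let
$\ta_l^\pm$ be the axis of its return loop. Stage $j$ contributes the pairs
$(\ta_l^-,\ta_l^+)$, for $1\leq l\leq m$.

\medskip\noindent{\bf Step 4. The order.}
We check that $\ta_l^+\leq\ta_{l+1}^+$; the left side is symmetric. If one of the
two intervals has type II, then some index lies strictly between $I(a_l^+)$ and
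$I(a_{l+1}^+)$, which suffices. Indeed, we have the claim in Step 2, and a gate
of period at most $\rho$ occupies fewer than $2n_{l'}$ indices of an interval
$R_{l'}^+$ of type II.

If both have type I, the gates do not cross, by Lemma~\ref{lemma:spiral}(d). If
they are distinct, then Lemma~\ref{lemma:overlap} gives an index of
$I(a_{l+1}^+)$ beyond $I(a_l^+)$. The corresponding lift of $d$ lies to the right
of $\ta_l^+$ and crosses $\ta_{l+1}^+$. So again $\ta_l^+\leq\ta_{l+1}^+$.

Now let $(\ta^-,\ta^+)$ be the pair preceding stage $j$. We need
$\ta_1^-\leq\ta^-$ and $\ta^+\leq\ta_1^+$. For $j=p+1$ this follows from the
claim in Step 2. For $j\leq p$, the axes $\ta^\pm$ are either subordinate to
$\tu_j$ or equal to the lift of $d$ at the center of $I(u_j)$. The gates
$\ta_1^\pm$ differ from $\tu_j$ and have period less than $100\rho$. By
Lemma~\ref{lemma:overlap}, their intervals reach at most $102\rho$ indices into
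$I(u_j)$. So on each side a lift $\td_{i'}$ with $i'\in I(u_j)$ lies strictly
between $\ta^\pm$ and $\ta_1^\pm$. This gives the required order. Since $\tu_j$
crosses both of these lifts, it also shows that $\tu_j$ crosses $\ta^\pm$ from
left to right.

\medskip\noindent{\bf Step 5. The complexity.}
Consider the step from $l$ to $l+1$ within stage $j$. Let $G$ be the union of the
$d$-arcs of the four return loops with the arc of $c$ over
\[ R_{l+1}^-\cup\dots\cup I(u_j)\cup\dots\cup R_{l+1}^+. \]
That arc wraps around $c$ only $O(1)$ times, and by Step 3 it meets the $d$-arcs
in $O(1)$ points. So the four gates have bounded complexity, and the step has
type (1). The first step of stage $p+1$ is the same, with all of $d$ included in
$G$; there the arc of $c$ has only $O(1)$ indices. Likewise the last pair and
$\tc$ have bounded complexity, by the use of $Z_0$ in Step 3, or because $n<5000$
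if there are no steps.

There remains the first step of a stage $j\leq p$, from $(\ta^-,\ta^+)$ to
$(\ta_1^-,\ta_1^+)$. Write $u=u_j$. For each residue class modulo $\rho$, let
$i_-$ and $i_+$ be its first and last members in $I^\circ(u)$. The turns
$\tau_{i_-},\tau_{i_-+\rho},\dots,\tau_{i_+-\rho}$ form an arc $\Sigma$ of $d$.
The $\rho$ arcs so obtained are disjoint, by Lemma~\ref{lemma:spiral}(a). So we
may choose the residue class such that $\Sigma$ contains $O(1)$ points indexed by
$Z_j$. Let $i_0$ be a member of this class within $\rho$ of the center of $I(u)$,
and put $e_\pm=(i_\pm-i_0)/\rho$.

Let $G$ be the union of $\Sigma$, the three arcs of $c$ over $Z_j$, and the
$d$-arcs of the four return loops. If $\ta^\pm$ is a lift of $d$, include all of
$d$; in that case $\#Z_j=O(1)$. By Step 3, $G$ has $O(1)$ edges. Take $x_{i_0}$
as base point. The axes $\tu$ and $\ta^\pm$ are represented by loops of bounded
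length, using the middle arc of $c$. The point $u^{-e_\pm}x_{i_\pm}$ lies on
$\td_{i_0}$ and is joined to $x_{i_0}$ by a lift of part of $\Sigma$. Therefore
$u^{-e_\pm}\ta_1^\pm$ is represented by the loop that follows $\Sigma$ to
$x_{i_\pm}$, follows $c$ to the window, traverses the return loop, and comes back
the same way. This loop has bounded length too. So the step has type (2), with
\[ t\leq\frac{\#I(u_j)}{\rho_j}\leq\frac{2\rho_{j-1}}{\rho_j}
   \leq\Bigl(\frac{\rho_{j-1}}{\rho_j}\Bigr)^2. \]

Finally, stage $j$ has at most $\log_2(\rho_{j-1}/\rho_j)$ steps. Since
$\rho_0=n$ and $\rho_{p+1}=1$, both of the asserted bounds follow.
\end{proof}

\section{Asymptotic lower bounds}

\begin{proof}[Proof of Theorem~\ref{theorem:intersections}]
Take $K$ from Proposition~\ref{proposition:chain}, and then $Q$ and $D$ from
Proposition~\ref{proposition:bounded}. The first pair in the sequence has a
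certificate of length and weight $1$. By Lemma~\ref{lemma:extension}(a), the last
pair has a certificate of length at most $1+\log_2n$ and weight at most $n^2$.
Lemma~\ref{lemma:extension}(b), with $s=\lfloor2\log_2n\rfloor+1$, gives
$k<3D\log_2(2n)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theorem:main}]
We use three results of \cite{FLM} about a pseudo-Anosov $f$.
\begin{itemize}
\item If $f\in\N_1(S)$, then $\log\lambda(f)>.197$ (Theorem 1.1).
\item If $f\in\N_2(S)$, then $i(c,f(c))\geq4$ for every essential simple closed
curve $c$ (Proposition 3.2).
\item If $i(c,f(c))\geq n\geq3$ for every such $c$, then $\lambda(f)>n/2$
(Proposition 2.7).
\end{itemize}
Let $f\in\N_k(S)$ be pseudo-Anosov, with $k\geq2$. Every curve $c$ intersects
$f(c)$ and is conjugate to it in $\Gamma/\Gamma_k$. So
Theorem~\ref{theorem:intersections} gives $i(c,f(c))\geq e^{k/C}/2$, and hence
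\[ \log\lambda(f)>k/C-\log4. \]
Together with the bound $.197$, valid for all $k\geq1$, this proves the claim.
\end{proof}

\section{Asymptotic upper bounds}

A simple nested commutator in a free group doubles in length at each step. Along
a chain of curves most Dehn twists commute, and the length grows only linearly.
We combine commutators of this kind so that they fill $S$.

Recall that twists about separating curves lie in $\N_2(S)$, and that
$[\N_i(S),\N_j(S)]\subset\N_{i+j}(S)$ \cite{An}. We also need the following.

\begin{lemma}\label{lemma:twist}
Let $y$ and $e$ be disjoint simple closed curves, both intersecting the simple
closed curve $b$ essentially. Then $i(T_b^4(y),e)=4\,i(y,b)\,i(b,e)$. A simple
closed curve $z$ disjoint from $T_b^4(y)$ and $e$ is also disjoint from $b$ and
$y$.
\end{lemma}

\begin{proof}
The formula follows from the inequality
\[ \bigl|i(T_b^m(y),e)-|m|\,i(y,b)\,i(b,e)\bigr|\leq i(y,e) \]
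of \cite[Proposition 3.4]{FM}. For the second claim we use projection to the arc
graph of the annulus about $b$ \cite[\S2.4]{MM}. Two disjoint curves crossing $b$
have projections whose union has diameter at most $1$, while for $y$ and
$T_b^m(y)$ this diameter is at least $|m|$. If $z$ crossed $b$, the sequence
$y,e,z,T_b^4(y)$ would give $4\leq3$. So $z$ is disjoint from $b$. It is then
fixed by $T_b$, and hence disjoint from $y$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theorem:main}]
For $k\leq2$ we have $L(\N_k(S))<4.127$ by \cite{FLM}. So let $k\geq3$ and
$g\geq2k$.

View $S$ as the double cover of a sphere branched over $2g+2$ points on the
equator, numbered cyclically. For $i$ modulo $g+1$, let $a_i$ be the preimage of
the boundary of a thin neighborhood of the equatorial arc through the points
$2i-1$, $2i$, $2i+1$. Each $a_i$ is a separating curve. Consecutive curves have
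intersection number $4$, and other pairs are disjoint. Each complementary region
in the sphere is a disk with at most one branch point, and the $a_i$ fill $S$.

Put $r=\lceil k/2\rceil-1$ and $J=2\lfloor(g+1)/(2r)\rfloor$. Then $J\geq4$ and
$rJ\leq g+1\leq2rJ$. Divide the cycle of curves into $J$ consecutive blocks, each
of size between $r$ and $2r$. Consider a block $b_1,\dots,b_m$, and let $b_{m+1}$
be the first curve of the next block. Define
\[ y_1=b_1,\qquad y_j=T_{b_j}^4(y_{j-1})\quad(2\leq j\leq m). \]
We claim that, for $1\leq j\leq m$,
\begin{enumerate}
\item[(i)] $i(y_j,b_{j+1})=4\cdot16^{j-1}$;
\item[(ii)] a curve disjoint from $y_j$ and $b_{j+1}$ is disjoint from
$b_1,\dots,b_j$;
\item[(iii)] $[T_{y_j},T_{b_{j+1}}]\in\N_{2j+2}(S)$.
\end{enumerate}
These are clear for $j=1$. For $j\geq2$, the curve $y_{j-1}$ is disjoint from
$b_{j+1}$, so (i) and (ii) follow by induction from Lemma~\ref{lemma:twist}. For
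(iii), the inductive hypothesis gives
\[ T_{y_j}=T_{b_j}^4T_{y_{j-1}}T_{b_j}^{-4}=\phi\,T_{y_{j-1}}
   \quad\text{with }\phi\in\N_{2j}(S). \]
Since $T_{y_{j-1}}$ commutes with $T_{b_{j+1}}$, we get
$[T_{y_j},T_{b_{j+1}}]=[\phi,T_{b_{j+1}}]\in\N_{2j+2}(S)$.

Associate the curve $x=y_m$ to the block. The curve associated to the next block
is $x'=\psi(b_{m+1})$, where $\psi$ is a product of twists that fixes
$b_1,\dots,b_m$ and $x$. Apply $\psi$ to (i)--(iii), using $m\leq k-1$ and
$2m+2\geq k$. We find that
\[ i(x,x')\leq16^{k-1}/4,\qquad [T_x,T_{x'}]\in\N_k(S), \]
and that a curve disjoint from $x$ and $x'$ is disjoint from $b_1,\dots,b_m$.
Curves associated to nonadjacent blocks are disjoint.

Let $A$ and $B$ be the multicurves associated to the even and the odd blocks. A
curve disjoint from both would miss every $a_i$, so $A\cup B$ fills $S$. Modulo
$\N_k(S)$, each twist in the multitwist $T_A$ commutes with each twist in $T_B$.
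Thus $f=[T_A,T_B]$ lies in $\N_k(S)$.

Let $N$ be the matrix of intersection numbers between components of $A$ and $B$,
and let $\mu$ be the largest eigenvalue of $NN^t$. The row and column sums of $N$
are at most $16^{k-1}/2$, so $0<\mu\leq16^{2k-2}/4$. By Thurston \cite[\S6]{Th},
there is a representation $\langle T_A,T_B\rangle\to\PSL_2(\mathbb R)$ with
\[ T_A\mapsto\begin{pmatrix}1&\sqrt\mu\\0&1\end{pmatrix},\qquad
   T_B\mapsto\begin{pmatrix}1&0\\-\sqrt\mu&1\end{pmatrix}, \]
and an element with hyperbolic image is pseudo-Anosov, with dilatation the
spectral radius of that image. The image of $f$ has trace $2+\mu^2$. So $f$ is
pseudo-Anosov and
\[ \log\lambda(f)<\log(2+\mu^2)<4k\log16<12k. \qedhere \]
\end{proof}

\noindent{\bf Remark.}
By the results of \cite{FLM} quoted above, some curve $c$ satisfies
$0<i(c,f(c))<2e^{12k}$ for this $f$. So the logarithm in
Theorem~\ref{theorem:intersections} is also optimal.

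\medskip
The construction needs the genus to grow with $k$. For a fixed surface,
$L(\N_k(S))$ now lies between constant multiples of $k$ and $k^{1.441}$, and we
do not know its order of growth.

\begin{question}
Is $L(\N_k(S_g))/k$ bounded as $k\to\infty$ with $g$ fixed?
\end{question}

\begin{thebibliography}{MP2}
\small

\bibitem[An]{An}
S.~Andreadakis. On the automorphisms of free groups and free nilpotent groups.
{\em Proc. London Math. Soc. (3)}, 15:239--268, 1965.

\bibitem[BV]{BV}
O.~Bogopolski and E.~Ventura. On endomorphisms of torsion-free hyperbolic groups.
{\em Internat. J. Algebra Comput.}, 21:1415--1446, 2011.

\bibitem[CP]{CP}
T.~Church and A.~Putman. Generating the Johnson filtration.
{\em Geom. Topol.}, 19:2217--2255, 2015.

\bibitem[El]{El}
A.~Elkasapy. A new construction for the shortest non-trivial element in the lower
central series. Preprint, arXiv:1610.09725.

\bibitem[ET]{ET}
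A.~Elkasapy and A.~Thom. On the length of the shortest non-trivial element in the
derived and the lower central series. {\em J. Group Theory}, 18:793--804, 2015.

\bibitem[FLM]{FLM}
B.~Farb, C.~J. Leininger, and D.~Margalit. The lower central series and
pseudo-Anosov dilatations. {\em Amer. J. Math.}, 130:799--827, 2008.

\bibitem[FM]{FM}
B.~Farb and D.~Margalit. {\em A primer on mapping class groups}.
Princeton University Press, 2012.

\bibitem[He]{He}
J.~Hempel. Residual finiteness of surface groups.
{\em Proc. Amer. Math. Soc.}, 32:323, 1972.

\bibitem[MP1]{MP1}
J.~Malestein and A.~Putman. Pseudo-Anosov dilatations and the Johnson filtration.
{\em Groups Geom. Dyn.}, 10:771--793, 2016.

\bibitem[MP2]{MP2}
J.~Malestein and A.~Putman. Word length versus lower central series depth for
surface groups and RAAGs. {\em Groups Geom. Dyn.}

\bibitem[MM]{MM}
H.~A. Masur and Y.~N. Minsky. Geometry of the complex of curves II: Hierarchical
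structure. {\em Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[Pa]{Pa}
L.~Paris. Residual $p$ properties of mapping class groups and surface groups.
{\em Trans. Amer. Math. Soc.}, 361:2487--2507, 2009.

\bibitem[PS]{PS}
P.~Przytycki and A.~Sisto. A note on acylindrical hyperbolicity of mapping class
groups. In {\em Hyperbolic geometry and geometric group theory}, volume 73 of
{\em Adv. Stud. Pure Math.}, 2017.

\bibitem[Th]{Th}
W.~P. Thurston. On the geometry and dynamics of diffeomorphisms of surfaces.
{\em Bull. Amer. Math. Soc. (N.S.)}, 19:417--431, 1988.

\end{thebibliography}
\end{document}
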